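\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Auctioning Multiple Goods without Priors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I revisit the sale of several goods to several bidders by a designer who knows
nothing about values beyond their upper bounds. \citet{zhang2022} shows that a
\textit{separate second-price auction with random reserves} minimizes worst-case
expected regret, where the bounds are arbitrary, every participation-securing
mechanism is allowed, and the worst case ranges over all priors and all equilibria.
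I give a short, self-contained proof of this theorem. The upper bound on regret
compares values and revenue with a single threshold. The lower bound indexes each
bidder by the reciprocal of his value, which turns his expected payment into a
telescoping sum.
\end{abstract}

\section{Introduction}

Classical auction theory gives the designer a prior over values and asks her to
maximize expected revenue \citep{myerson1981}. A designer without a prior can
instead ask how much of the surplus she risks leaving uncollected. \citet{zhang2022}
answers this question for additive bidders when all she knows is that bidder $i$
values good $j$ at no more than $\bar v_i^j$. The smallest expected regret she can
guarantee is
\[
R^*=\frac1e\sum_{j}\max_{i}\bar v_i^j ,
\]
and she attains it by selling each good in its own second-price auction with random
reserves.

In this paper, I give a simpler proof of that result in its full generality. Two
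things must be shown. The auction has to perform well in \textit{every} equilibrium,
including untruthful ones. And one distribution has to defeat \textit{every}
mechanism, including indirect ones and ones that bundle the goods. Each part rests
on one observation.

The first observation is a \textit{threshold} that separates values from revenue.
Fix a good, let $c$ be its term in $R^*$, and let $H$ be the larger of $c$ and the
highest bid. The reserve alone collects at least $H-c$, whatever the bids are. In
equilibrium no value exceeds $H$, since a bidder with such a value would be passing
up a profitable purchase whenever his reserve fell between $H$ and his value. So the
regret from the good is at most $c$. The argument never needs to know who is
truthful or how ties are broken.

The second observation is a \textit{change of numeraire}. Under the worst-case
distribution, a bidder's values are a fixed vector divided by a scalar $s$, and $s$
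is \textit{uniform} apart from one atom. Multiplied by $s$, his payoff reads $Q-sT$,
where $Q$ measures the goods he receives and $T$ is his payment. The payment is now
the coefficient of the type. The incentive constraints between neighboring types
therefore add up directly to a bound on the average of $T$, and that average is the
expected revenue. There is no need to recover payments from allocations, to
integrate by parts, or to compute virtual values.

Related work is reviewed next. Section \ref{model} sets up the model and Section
\ref{method} states the two bounds to be proved. Section \ref{main} contains the
theorem and its complete proof. Section \ref{special} records two special cases,
Section \ref{discussion} discusses the argument, and Section \ref{conclusion}
concludes. The Appendix covers bidders who have additional information.

\subsection{Related Work}

The closest work is \citet{zhang2022}. The theorem, the mechanism, the worst-case
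distribution and the plan of matching two bounds all come from that paper, as does
the use of a truthful deviation to control untruthful equilibria. My contribution is
the proof of each bound, and there are two differences. First, his upper bound
computes the truthful regret in five configurations of bids and then handles other
equilibria in three more cases, whereas I treat all equilibria together. Second, his
lower bound passes through the revelation principle, the envelope theorem and an
integration by parts, whereas I sum one inequality.

\citet{bs2008} solve the problem with one bidder and one good. The reserve density
$1/r$, the revenue integral that goes with it, and the equal-revenue worst case
originate there. \citet{krk2022} treat one bidder and many goods, where the
comonotonic worst case appears, and \citet{kkr2024} treat many bidders under
dominant-strategy constraints. Both papers use duality. \citet{abb2025} study
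dominant-strategy auctions of one good for several classes of distributions.
\citet{hartline2026} presents a brief proof for one bidder and one good that relies
on \citet{myerson1981} to restrict attention to posted prices. \citet{bachrach2026}
bound revenue under equal-revenue distributions by means of virtual values. My proof
invokes none of these results.

More broadly, the ingredients are classical. The bound on one bidder's payment in
Proposition \ref{lower} also follows from the optimality of posted prices
\citep{myerson1981,rz1983}. Adding incentive constraints along a chain of types is
the method of \citet{rochet1987}; here it amounts to half of the envelope argument,
with the roles of goods and money exchanged. Reading the reciprocal of a taste
parameter as a marginal utility of money is familiar from
\citet[Chapter 2]{tirole1988}. The dominance of truthful bidding is due to
\citet{vickrey1961}, and the use of a random price to make it strict is due to
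\citet{bdm1964}. \citet{bh2004} show how a reserve removes untruthful equilibria of
the second-price auction.

\section{Model}\label{model}

The model is that of \citet{zhang2022}. There are finitely many bidders
$i\in\mathcal I=\{1,\dots,I\}$ and goods $j\in\mathcal J=\{1,\dots,J\}$. Bidder $i$
privately observes his values
$\mathbf v_i\in V_i=\prod_{j}[0,\bar v_i^j]$. The bidders have a common prior $\pi$
on $V=\prod_i V_i$, which may be correlated. The designer knows $V$ but not $\pi$.

A \textit{mechanism} $\mathcal M$ gives each bidder a measurable message space
$M_i$. It maps message profiles $\mathbf m$, measurably, to allocation probabilities
$q_i^j(\mathbf m)\ge0$ with $\sum_i q_i^j(\mathbf m)\le1$ and to payments
$t_i(\mathbf m)\in\mathbb R$. Bidder $i$ is risk neutral and receives
$\sum_j v_i^jq_i^j(\mathbf m)-t_i(\mathbf m)$. Mechanisms must satisfy
\textit{participation security}: each bidder has a message that gives him a
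nonnegative payoff whatever his values and the other messages are.

An \textit{equilibrium} is a profile $\sigma$ of strategies
$\sigma_i:V_i\to\Delta(M_i)$ in which every type of every bidder maximizes his
conditional expected payoff. Write $\Sigma(\mathcal M,\pi)$ for the set of
equilibria. The \textit{expected regret} is full surplus less revenue,
\[
ER(\mathcal M,\pi,\sigma)
=\mathbb E\Big[\sum_{j}\max_{i}v_i^j-\sum_{i}t_i(\mathbf m)\Big],
\]
where $\mathbf v$ is drawn from $\pi$ and $\mathbf m$ from $\sigma(\mathbf v)$. The
\textit{regret cap} of $\mathcal M$ is the supremum of $ER(\mathcal M,\pi,\sigma)$
over all $\pi$ and all $\sigma\in\Sigma(\mathcal M,\pi)$. A \textit{minimax regret
mechanism} is one with the smallest cap.

The designer cannot gain from the nonexistence of equilibrium: if
$\Sigma(\mathcal M,\pi)$ is empty for some $\pi$, the cap is $+\infty$.\footnote{This
corresponds to the designer's payoff of $-\infty$ in \citet[Section 3]{zhang2022}.
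Some such convention is needed, since otherwise a game with no equilibria would have
cap $-\infty$. Propositions \ref{upper} and \ref{lower} do not depend on it.}

\section{Methodology}\label{method}

It is enough to exhibit a mechanism $\mathcal M^*$, with an equilibrium under every
prior, and a distribution $\pi^*$ such that
\begin{enumerate}
\item[(i)] $ER(\mathcal M^*,\pi,\sigma)\le R^*$ for every $\pi$ and every
$\sigma\in\Sigma(\mathcal M^*,\pi)$;
\item[(ii)] $ER(\mathcal M,\pi^*,\sigma)\ge R^*$ for every $\mathcal M$ and every
$\sigma\in\Sigma(\mathcal M,\pi^*)$.
\end{enumerate}
By (ii) every mechanism has a cap of at least $R^*$, and by (i) the cap of
$\mathcal M^*$ is no larger. A distribution that satisfies (ii) is then called a
\textit{worst-case distribution}.

\section{Main Result}\label{main}

I describe the mechanism (Section \ref{mech}) and the distribution (Section
\ref{dist}), state the theorem (Section \ref{statement}), and prove it (Section
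\ref{proof}).

\subsection{Separate Second-price Auction with Random Reserves}\label{mech}

In $\mathcal M^*$, bidder $i$ submits a bid $b_i^j\in[0,\bar v_i^j]$ for each good.
Independently of values and bids, the designer draws a reserve $r_i^j$ with density
$1/r$ on $[\bar v_i^j/e,\bar v_i^j]$ (the reserve is $0$ if $\bar v_i^j=0$). The
\textit{leader} for good $j$ is a highest bidder, with ties resolved in favor of the
smallest upper bound and then by index. If the leader $i$ has $b_i^j\ge r_i^j$, he
gets the good and pays
\[
p_i^j=\max\big(\{r_i^j\}\cup\{b_k^j:k\ne i\}\big).
\]
Otherwise the good is unsold. The rules $q_i^j$ and $t_i$ are the averages over the
reserves.

The price $p_i^j$ does not depend on bidder $i$'s own bids. Any bid earns him either
$v_i^j-p_i^j$ or $0$ from good $j$, and the truthful bid earns him the larger of the
two. Hence truthful bidding is an equilibrium under every prior. Bidding zero on all
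goods secures participation.

\begin{remark}
This is the mechanism of \citet[Section 4.1]{zhang2022}. Let the leader have upper
bound $\bar v>0$ and bid $b\ge\bar v/e$, and let $y$ be the maximum of $\bar v/e$ and
the other bids. He wins with probability $1+\ln(b/\bar v)$, and his expected payment
is $\int_{\bar v/e}^{b}\max\{r,y\}\,dr/r=b+y\ln(y/\bar v)$. These are the formulas
given there, ties included. The proof does not use them.
\end{remark}

\subsection{Joint Distribution}\label{dist}

Assign each good $j$ to one bidder with the largest $\bar v_i^j$. Let
$\mathcal J(i)$ be the set of goods assigned to $i$, and put
$A_i=\sum_{j\in\mathcal J(i)}\bar v_i^j$, so that $\sum_iA_i=eR^*$. Draw
$z_1,\dots,z_I$ independently and uniformly from $[0,1]$, and set
\[
s_i=\max\{1,e(1-z_i)\},\qquad
v_i^j=\begin{cases}\bar v_i^j/s_i&\text{if }j\in\mathcal J(i),\\
0&\text{otherwise.}\end{cases}
\]
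The law of $\mathbf v$ is $\pi^*$, the distribution of
\citet[Section 4.2]{zhang2022}. I call $s_i$ the \textit{type} of bidder $i$. It has
an atom of mass $1/e$ at $1$ and density $1/e$ on $(1,e]$, so
\begin{equation}\label{mean}
\mathbb E[f(s_i)]=\frac1e\Big(f(1)+\int_1^e f(s)\,ds\Big).
\end{equation}

\subsection{Formal Statement: Theorem \ref{thm}}\label{statement}

\begin{theorem}[\citealp{zhang2022}]\label{thm}
For any upper bounds, $\mathcal M^*$ is a minimax regret mechanism, its regret cap is
$R^*=\frac1e\sum_{j}\max_{i}\bar v_i^j$, and $\pi^*$ is a worst-case distribution.
\end{theorem}

\subsection{Proof of Theorem \ref{thm}}\label{proof}

\subsubsection{Upper Bound on Regret for $\mathcal M^*$}

\begin{proposition}\label{upper}
$ER(\mathcal M^*,\pi,\sigma)\le R^*$ for every $\pi$ and every
$\sigma\in\Sigma(\mathcal M^*,\pi)$.
\end{proposition}

\begin{proof}
Fix a good and drop its superscript. Let $b_1,\dots,b_I$ be the equilibrium bids, and
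put
\[
c=\max_i\bar v_i/e,\qquad H=\max\{c,b_1,\dots,b_I\}.
\]

\textit{Given the bids, the expected revenue is at least $H-c$.} Payments are
nonnegative, so assume $H>c$. Then the leader $\ell$ bids $H$, and he pays at least
$r_\ell$ whenever $r_\ell\le H$. Since
$[c,H]\subseteq[\bar v_\ell/e,\bar v_\ell]$, this yields at least
$\int_c^H r\,\frac{dr}{r}=H-c$.

\textit{Almost surely, no value exceeds $H$.} Suppose that $v_i>H$ with positive
probability. On this event $(H,v_i)\subseteq[\bar v_i/e,\bar v_i]$, so $H<r_i<v_i$
also has positive probability. Let bidder $i$ switch to always bidding $v_i$ for this
good, leaving his other bids unchanged. The switch never hurts him. When
$H<r_i<v_i$, it raises his payoff from the good from $0$ to $v_i-r_i>0$. This
contradicts equilibrium.

The expected regret from the good is therefore at most $\mathbb E[H-(H-c)]=c$. Sum
over the goods.
\end{proof}

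\subsubsection{Lower Bound on Regret for $\pi^*$}

\begin{proposition}\label{lower}
$ER(\mathcal M,\pi^*,\sigma)\ge R^*$ for every $\mathcal M$ and every
$\sigma\in\Sigma(\mathcal M,\pi^*)$.
\end{proposition}

\begin{proof}
By \eqref{mean}, the full surplus is
$\sum_iA_i\,\mathbb E[1/s_i]=\sum_i2A_i/e=2R^*$. So it suffices to show that each
bidder $i$ pays at most $A_i/e$ in expectation.

For $s\in[1,e]$, let $Q(s)\le A_i$ and $T(s)$ be the expectations of
$\sum_{j\in\mathcal J(i)}\bar v_i^jq_i^j$ and of $t_i$ when bidder $i$ plays as his
type $s$ does and the others follow $\sigma$.\footnote{Participation security gives
$T<\infty$. If $T(s)=-\infty$ for some $s$, then every type can imitate $s$, so
$T\equiv-\infty$ and the bound is trivial. I therefore take $T$ to be finite.} Types
are independent, so type $s$ earns $Q(s')/s-T(s')$ by imitating type $s'$. Let
$W(s)=Q(s)-sT(s)$, which is $s$ times his equilibrium payoff. Participation security
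gives $W\ge0$, and since imitation does not pay, $W(s)\ge Q(s')-sT(s')$. That is,
\begin{equation}\label{ic}
(s'-s)\,T(s')\le W(s)-W(s')\qquad\text{for all }s,s'\in[1,e].
\end{equation}
Adding \eqref{ic} to its copy with $s$ and $s'$ exchanged shows that $T$ is
nonincreasing, hence Riemann integrable. Summing \eqref{ic} along a partition
$1=x_0<\dots<x_n=e$ gives
\[
\sum_{k=1}^n(x_k-x_{k-1})\,T(x_k)\le W(1)-W(e)\le A_i-T(1).
\]
As the mesh goes to zero, this becomes $T(1)+\int_1^eT(s)\,ds\le A_i$. By
\eqref{mean}, the left side is $e$ times bidder $i$'s expected payment.
\end{proof}

Propositions \ref{upper} and \ref{lower} are conditions (i) and (ii) of Section
\ref{method}, so Theorem \ref{thm} is proved.

\section{Special Cases}\label{special}

\subsection{Multi-Dimensional Screening: $I=1$}

With one bidder, Theorem \ref{thm} gives the result of \citet{krk2022}.

\begin{corollary}
If $I=1$, posting a separate random price for each good is a minimax regret
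mechanism, with cap $\sum_j\bar v_1^j/e$.
\end{corollary}

This case shows that the telescoping sum loses nothing in the limit. Under truthful
bidding, $Q(s)=A_1(1-\ln s)$ and $T(s)=A_1(1/s-1/e)$, so $W(s)=A_1(s/e-\ln s)$. Thus
$W'=-T$, $W(e)=0$ and $Q(1)=A_1$.

\subsection{Single-Good Auction: $J=1$}

With one good, $\pi^*$ gives a positive value to one bidder at most.

\begin{corollary}
If $J=1$, the second-price auction with random reserves is a minimax regret
mechanism, with cap $\max_i\bar v_i^1/e$.
\end{corollary}

\section{Discussion}\label{discussion}

\subsection{Solution Concept}

The proof survives if best responses are required only of almost every type.
Proposition \ref{upper} already uses a single ex-ante deviation. In Proposition
\ref{lower}, the set $D$ of types that best respond contains the atom $1$ and almost
every point of $[1,e]$. On $D$, inequality \eqref{ic} holds, $W\ge0$, and $T$ is
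nonincreasing. For $x\in D$, partitions of $[1,x]$ with points in $D$ give
$T(1)+\int_1^xT(s)\,ds\le A_i$. Since $T\le T(1)$ on $D$, monotone convergence allows
$x$ to tend to $e$.

\subsection{Reserves and Ties}

The proof of Proposition \ref{upper} uses only that the leader is a highest bidder
and that each reserve has density $1/r$ between $c$ and the bidder's upper bound. The
tie-breaking rule plays no role, and neither does the distribution of a reserve below
$c$. In particular, the proof applies to a common reserve with density $1/r$ on
$[c,ec]$, which is the auction of \citet{kkr2024}. That auction therefore also has
regret at most $R^*$ in every equilibrium.

\section{Concluding Remarks}\label{conclusion}

In this paper, I prove the minimax regret theorem for multiple goods with one
deviation for each bound: a switch to the truthful bid, and the imitation of a
neighboring type. The upper bound relies on additive values, which let a bidder
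change his bid for one good without affecting his payoff from the others. It does not
address complementary goods, a case that \citet{zhang2022} leaves open.

\appendix
\section{Additional Information}

\citet[Theorem 1$'$]{zhang2022} also lets each bidder observe a signal, arbitrarily
correlated with the values and the other signals, before he plays. The regret cap is
then a supremum over signal structures as well. The same proof covers this extension.

\begin{corollary}
With additional information, $\mathcal M^*$ is still a minimax regret mechanism, with
cap $R^*$.
\end{corollary}

\begin{proof}
Truthful bidding remains an equilibrium. The reserves remain independent of values
and bids, and each bidder can still switch to bidding his value, so the proof of
Proposition \ref{upper} is unchanged. For the lower bound, apply Proposition
\ref{lower} to $\pi^*$ with constant signals.
\end{proof}

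\begin{thebibliography}{99}

\bibitem[Anunrojwong et~al.(2025)]{abb2025}
Anunrojwong, J., Balseiro, S., and Besbes, O. (2025). On the robustness of
second-price auctions in prior-independent mechanism design. \textit{Operations
Research}. arXiv:2204.10478.

\bibitem[Bachrach et~al.(2026)]{bachrach2026}
Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue
guarantee equivalence between dominant-strategy and Bayesian mechanisms.
arXiv:2610.29208.

\bibitem[Becker et~al.(1964)]{bdm1964}
Becker, G.~M., DeGroot, M.~H., and Marschak, J. (1964). Measuring utility by a
single-response sequential method. \textit{Behavioral Science}, 9(3):226--232.

\bibitem[Bergemann and Schlag(2008)]{bs2008}
Bergemann, D. and Schlag, K. (2008). Pricing without priors. \textit{Journal of the
European Economic Association}, 6(2--3):560--569.

\bibitem[Blume and Heidhues(2004)]{bh2004}
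Blume, A. and Heidhues, P. (2004). All equilibria of the Vickrey auction.
\textit{Journal of Economic Theory}, 114(1):170--177.

\bibitem[Hartline(2026)]{hartline2026}
Hartline, J. (2026). Robustness in mechanism design. arXiv:2610.01805.

\bibitem[Ko\c{c}yi\u{g}it et~al.(2022)]{krk2022}
Ko\c{c}yi\u{g}it, \c{C}., Rujeerapaiboon, N., and Kuhn, D. (2022). Robust
multidimensional pricing: Separation without regret. \textit{Mathematical
Programming}, 196:841--874.

\bibitem[Ko\c{c}yi\u{g}it et~al.(2024)]{kkr2024}
Ko\c{c}yi\u{g}it, \c{C}., Kuhn, D., and Rujeerapaiboon, N. (2024). Regret
minimization and separation in multi-bidder, multi-item auctions. \textit{INFORMS
Journal on Computing}. doi:10.1287/ijoc.2022.0275.

\bibitem[Myerson(1981)]{myerson1981}
Myerson, R.~B. (1981). Optimal auction design. \textit{Mathematics of Operations
Research}, 6(1):58--73.

\bibitem[Riley and Zeckhauser(1983)]{rz1983}
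Riley, J. and Zeckhauser, R. (1983). Optimal selling strategies: When to haggle, when
to hold firm. \textit{Quarterly Journal of Economics}, 98(2):267--289.

\bibitem[Rochet(1987)]{rochet1987}
Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a
quasi-linear context. \textit{Journal of Mathematical Economics}, 16(2):191--200.

\bibitem[Tirole(1988)]{tirole1988}
Tirole, J. (1988). \textit{The Theory of Industrial Organization}. MIT Press.

\bibitem[Vickrey(1961)]{vickrey1961}
Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders.
\textit{Journal of Finance}, 16(1):8--37.

\bibitem[Zhang(2022)]{zhang2022}
Zhang, W. (2022). Auctioning multiple goods without priors. arXiv:2204.13726.

\end{thebibliography}

\end{document}
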